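\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[General projections in positive characteristic]{On the branch curve of a general projection of a surface in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

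\begin{abstract}
We give a necessary and sufficient condition for a general projection of a surface to the plane to be as simply ramified in characteristic $p\geq5$ as it is over the complex numbers. For smooth surfaces of degree $d\leq p$ we describe the exceptions and find exactly in which degrees they exist. The first one has $p=283$ and $d=276$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, irreducible, projective surface over an algebraically closed field $k$ of characteristic $p\geq 0$. We call a finite, separable morphism $f:X\to\Pp^2$ \emph{generic} if:
\begin{itemize}
\item the ramification scheme $R$ is a smooth, irreducible curve, mapping birationally to the branch curve $B$;
\item $B$ has only nodes and ordinary cusps;
\item over a smooth point, a node and a cusp of $B$, the non-reduced part of the fibre consists respectively of one point of length 2, two points of length 2, and one point of length 3.
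\end{itemize}
Ciliberto and Flamini \cite{CF} proved that a general projection of a smooth complex surface is generic, and that surfaces with ordinary singularities behave in the same way. The case of Veronese re-embeddings had been treated in \cite{KK}. Results in higher dimension can be found in \cite{Ma,GP,Ran} and in the recent papers \cite{Ku,LZ}. All these works are in characteristic zero.

In positive characteristic the usual practice is to replace the given embedding by a sufficiently ample one (see, e.g., \cite{Ro,Ka,Sh}). Some restriction is needed, as the Fermat surface of degree $p+1$ shows, and one may guess that $\deg X\leq p$ is enough. Our aim is to decide this question, with no change of embedding. The guess is correct for five sixths of the primes and wrong for the others.

\begin{theorem}\label{thm:main}
Let $p\geq5$ and $2\leq d\leq p$. The following are equivalent:
\begin{itemize}
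\item[(i)] a general projection of every smooth, irreducible surface of degree $d$, in any projective space, is generic;
\item[(ii)] $d$ is not of the form $2ae$, with integers $a,e\geq3$ such that $(e^2-3e+3)/p$ is an integer larger than $3$.
\end{itemize}
A smooth surface of degree $d$ has a non-generic general projection if and only if it is a Klein fibration over an elliptic curve (Definition \ref{def:klein}). For $d=p+1$ assertion {\rm (i)} is false.
\end{theorem}

For instance, (i) holds for all $d\leq p$ if $p\equiv2\pmod 3$ or $p<283$, and it fails for $p=283$, $d=276$. Theorem \ref{thm:main} rests on a criterion which is valid in all degrees and covers all the surfaces considered in the two main theorems of \cite{CF}.

\begin{theorem}\label{thm:crit}
Let $p\neq2,3$. Let $\Sigma\subset\Pp^r$ be a non-degenerate, irreducible surface which is smooth, or has only improper double points in $\Pp^4$, or has ordinary singularities in $\Pp^3$. Let $X$ be its normalization, and $X^\circ$ the open set where $X\to\Pp^r$ is an immersion. A general projection $X\to\Pp^2$ is generic if and only if both of the following hold:
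\begin{itemize}
\item[(C1)] the hyperplanes cutting out on $X^\circ$ a curve with a point of multiplicity at least $3$ form a set of dimension at most $r-3$;
\item[(C2)] the lines having contact order at least $4$ at some point of $X^\circ$ sweep out a set of dimension at most $2$.
\end{itemize}
\end{theorem}

Both conditions are automatic if $p=0$, so the theorems of \cite{CF} are a special case. In characteristic 2 no projection is generic, and in characteristic 3 only those of quadrics can be (Proposition \ref{prop:small}). In $\Pp^3$ we can go beyond degree $p$.

\begin{theorem}\label{thm:P3}
Let $p\geq5$. A general projection of a smooth surface of degree $d$ in $\Pp^3$ is generic if $p\nmid d(d-1)(d-2)$, or $d=2$, or $d=p$. It is not generic for the Fermat surface of degree $d>2$ if $d\equiv1,2\pmod p$.
\end{theorem}

We do not know what happens in $\Pp^3$ for $d=2p,3p,\ldots$; only (C2) is in doubt there.

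The focal argument of \cite{CF} needs generic smoothness. In its place we bound Zariski tangent spaces to families of pencils, using tensors of rank one as Gruson and Peskine do for secant lines \cite{GP}. Asymptotic lines in positive characteristic were studied by Voloch \cite{Vo}, whose results give (C2) in $\Pp^3$ for $2<d<p$ (see \cite[Lemma 2.3]{BR}). Lemma \ref{lem:monge} and the divisibility by $p$ in Proposition \ref{prop:P3} belong to his circle of ideas, and we claim no novelty for them. The Klein fibrations we construct are twisted by a $\mu_p$-torsor over an elliptic curve, like some of the quasi-hyperelliptic surfaces of \cite{BM}.

In \S\ref{S:tangent} we collect the facts we need about tangent lines and hyperplanes. In \S\ref{S:branch} we analyse the branch curve under (C1) and (C2), and \S\ref{S:P3} deals with $\Pp^3$. In \S\ref{S:planar} we show that an exception of degree at most $p$ is fibred in plane curves over an elliptic curve. These fibrations are studied in \S\ref{S:klein}. The three theorems are deduced in \S\ref{S:main}, and \S\ref{S:appl} contains some consequences.

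\section{Ordinary singularities and tangent lines}\label{S:tangent}

This section fixes the notation and contains three lemmas of projective differential geometry. Until \S\ref{SS:small} we assume $p\neq2,3$.

\subsection{The surfaces}
Let $\Sigma\subset\Pp^r$, $r\geq3$, be irreducible and non-degenerate, of degree $d$, with normalization $\nu:X\to\Sigma$. We only use the following properties, which hold in the three cases of Theorem \ref{thm:crit}:
\begin{itemize}
\item[(a)] $X$ is smooth, $\nu$ is an immersion off a finite set $\Omega$, and $\nu^{-1}(\nu(x))$ has length 2 for $x\in\Omega$;
\item[(b)] with finitely many exceptions, two distinct points with the same image give branches with distinct tangent planes.
\end{itemize}
Put $X^\circ=X\setminus\Omega$ and $L=\nu^*\Oc(1)$. Let $V$ be the space of linear forms, so that $\Pp(V)$ is the space of hyperplanes.

Around $x\in X^\circ$ the surface is a graph $z=z(u,v)$ in affine coordinates $(u,v,z)$, with $z=(z_1,\ldots,z_{r-2})$. The coordinates are \emph{adapted} if $x$ is the origin and the tangent plane $T_x$ is $z=0$. The Hessian of $z$ is the second fundamental form $\II_x$, and $x$ is \emph{planar} if $\II_x=0$. In adapted coordinates a tangent hyperplane is $h\cdot z=0$, and its \emph{Hessian} is $h\cdot\II_x$. The \emph{contact order} of a line $\ell$ at $x$ is the length at $x$, possibly infinite, of $\nu^{-1}(\ell)$.

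\subsection{Lines with high contact}
Let $\theta=\partial_u+t\partial_v$ be a field of directions, with $t$ in a finite separable extension of $k(X)$. Denote by $\Phi_j$ and $\Psi_j$ the values of the $j$-th derivative of $z$ on $(\theta,\ldots,\theta)$ and on $(\partial_v,\theta,\ldots,\theta)$. Then
\begin{equation}\label{eq:phi}
\begin{gathered}
\theta\Phi_j=\Phi_{j+1}+j\,\theta(t)\Psi_j,\\
\theta\Psi_2=\Psi_3+\theta(t)z_{vv},\qquad \partial_v\Phi_2=\Psi_3+2t_v\Psi_2.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:monge}
Let $p\geq5$. Suppose that $X^\circ$ has finitely many planar points and that {\rm (C2)} fails. Then there is an irreducible surface $\Gamma\subset\Pp(T_{X^\circ})$, of degree $1$ or $2$ over $X$, whose lines sweep out a threefold and have contact order at least $p$. The map from $\Gamma$ to the Grassmannian of lines is inseparable onto its image.
\end{lemma}

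\begin{proof}
At a non-planar point at most two lines have contact order at least 3. So the failure of (C2) gives a surface $\Gamma$ of degree at most 2 over $X$, whose lines sweep out a threefold. It defines a field $\theta$ with $\Phi_2=\Phi_3=0$, whence $\theta(t)\Psi_2=0$. If $\Psi_2=0$, then $z_{vv}\neq0$, and the second line of \eqref{eq:phi} gives $\Psi_3=0$ and $\theta(t)=0$. Thus $\theta(t)=0$ in any case. By induction $\Phi_j=0$ for all $j\geq2$, so the Taylor coefficients $\Phi_j/j!$ vanish for $2\leq j<p$. Finally, $\theta$ kills the coordinates $t$, $v-tu$, $\theta z$, $z-u\theta z$ of the line.
\end{proof}

\begin{lemma}\label{lem:scroll}
Let $\ell\subset X$ be a curve with $L\cdot\ell=1$ which moves in an algebraic family. Then $\ell^2=0$. If $\ell\subset X^\circ$, its direction is nowhere in the kernel of $\II$. In particular, a smooth surface with a planar point contains only finitely many lines.
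\end{lemma}

\begin{proof}
The Hodge index theorem gives $0\leq\ell^2\leq1/d$. So the normal bundle of $\ell$ in $X$ is a trivial subbundle of $\Oc_\ell(1)^{r-1}$. The tangent plane at the point of $\ell$ with coordinate $u$ is therefore spanned by $\ell$ and $n_0+un_1$, with $n_0,n_1$ independent modulo $\ell$. Hence $\II(\partial_u,\partial_v)\neq0$. For the last assertion, a complete family of lines covers the surface.
\end{proof}

\subsection{Tangent hyperplanes}
Let $\CC$ be the variety of pairs $(x,H)$ with $x\in X^\circ$ and $H\supset T_x$. It is irreducible of dimension $r-1$. Let $\gamma:\CC\to\Pp(V)$ be the projection. In adapted coordinates one sees that the kernel of $d\gamma$ at $(x,H)$ is the kernel of the Hessian of $H$. Its image is tangent to the set $\nu(x)^\perp$ of hyperplanes through $\nu(x)$ (cf.\ \cite{Ka}).

\begin{lemma}\label{lem:dual}
Assume {\rm (C2)}. Then the Hessian is non-degenerate at the general point of $\CC$, the map $\gamma$ is generically injective, and no point lies on all the planes $T_x$.
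\end{lemma}

\begin{proof}
Suppose all Hessians are degenerate. A linear system of binary quadratic forms consisting of squares is spanned by one of them, so $\II_x$ has a kernel at every $x$. If $\II$ vanishes identically, so do the third derivatives of $z$. Then all tangent lines have contact order at least 4, against (C2). Otherwise the kernel is a field $\theta$ with $\Phi_2=\Psi_2=0$, and $\Phi_3=0$ by \eqref{eq:phi}. The corresponding lines sweep out an irreducible variety containing $\Sigma$, hence $\Sigma$ itself by (C2). Their lifts to $X$ are pairwise disjoint, so the general one misses $\Omega$. This contradicts Lemma \ref{lem:scroll}.

Thus $\gamma(\CC)$ is a hypersurface, whose tangent space at a general point $\gamma(x,H)$ is $\nu(x)^\perp$. This determines $x$, and it shows that $\gamma(\CC)$ is not contained in a hyperplane.
\end{proof}

\section{Branch curves of projections}\label{S:branch}

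In this section we assume (C1) and (C2) and prove that a general projection is generic.

A projection $f$ is given by a net $W\subset V$. Nets form a Grassmannian $\G$ of dimension $3r-6$, and we take $W$ general. Then $f$ is finite and separable. Its fibres are the base schemes of the pencils $P\subset W$. A point $x\in X^\circ$ lies on $R$ if and only if the centre of projection meets $T_x$, that is, $W$ contains a hyperplane tangent at $x$. We denote by $n(x)$ the length at $x$ of the fibre through $x$.

\subsection{Ramification points}

\begin{lemma}\label{lem:local}
The curve $R$ is smooth, and $n(x)\in\{2,3\}$ for $x\in R$. If $x\in R\cap X^\circ$, then $W$ contains a unique hyperplane $H_x$ tangent at $x$. If $n(x)=2$, then $f|_R$ is an immersion at $x$, and its tangent line is $H_x$ when $x\in X^\circ$. If $n(x)=3$, then $x\in X^\circ$, the Hessian of $H_x$ is non-degenerate, and $f|_R$ parametrizes an ordinary cusp.
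\end{lemma}

\begin{proof}
If $x\in\Omega$, two general linear forms vanishing at $\nu(x)$ generate the ideal of $\nu^{-1}(\nu(x))$ at $x$, so $n(x)=2$.

The pairs $(x,W)$ with $x\in X^\circ$ and $df_x=0$ form a set of dimension at most $3r-8$. So $df$ has rank one along $R$, and $x\in R\cap X^\circ$ determines $H_x$ and the direction $\tau=\ker df_x$. The triples $(x,H,\tau)$ form an irreducible variety of dimension $r$, and the nets giving a fixed triple form an irreducible variety of dimension $2r-5$. The sum is $\dim\G+1$. Hence a general net avoids every condition of codimension two on such pairs $(x,W)$.

In suitable local coordinates $f=(u,g)$, where $g$ is an equation of $H_x$, and $R$ is given by $g_v=0$. So $R$ is singular at $x$ exactly when $\tau$ is in the kernel of the Hessian of $H_x$. A zero Hessian does not occur, by (C1). A Hessian of rank one with kernel $\tau$ is a condition of codimension at least two, by Lemma \ref{lem:dual}. Hence $R$ is smooth.

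Now use adapted affine coordinates in which $\tau$ is the $v$-axis. Write $H_x=h\cdot z$ and
$$z(0,v)=c_2v^2+c_3v^3+\cdots,\qquad \beta=h\cdot z_{uv}(0).$$
The pencil of the fibre is spanned by $h\cdot z$ and $u+\lambda\cdot z$, where $\lambda\in k^{r-2}$ is not constrained by $(x,H,\tau)$. On the curve $u+\lambda\cdot z=0$ we have
$$h\cdot z=(h\cdot c_2)v^2+(h\cdot c_3-\beta\,\lambda\cdot c_2)v^3+\cdots.$$
If $n(x)\geq3$, then $h\cdot c_2=0$. Then $\beta\neq0$ because $R$ is smooth, so the Hessian is non-degenerate. Suppose $n(x)\geq4$.
\begin{itemize}
\item If $c_2\neq0$, we have one condition on $h$ and one on $\lambda$.
\item If $c_2=0\neq c_3$, we have one condition on $(x,\tau)$ and one on $h$.
\item If $c_2=c_3=0$, the $v$-axis has contact order at least 4 and meets the centre.
\end{itemize}
The first two cases have codimension two, and the third is excluded by (C2).

Return to the form $f=(u,g)$, which is also available at points of $\Omega$. If $n(x)=2$, then $g_{vv}(0)\neq0$, so $R$ is smooth with parameter $u$, and $g|_R=O(u^2)$. If $n(x)=3$, then $g=\beta uv+\alpha u^2+cv^3+\cdots$ with $\beta c\neq0$. On $R$ we get $u=-3cv^2/\beta+\cdots$ and $g=-2cv^3+\cdots$.
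\end{proof}

\subsection{Multiple points of the branch curve}

\begin{lemma}\label{lem:pairs}
Let $x_1\neq x_2$ be points of $R$ with $f(x_1)=f(x_2)$. Then $x_1,x_2\in X^\circ$, $\nu(x_1)\neq\nu(x_2)$ and $H_{x_1}\neq H_{x_2}$.
\end{lemma}

\begin{proof}
The pairs with $\nu(x_1)=\nu(x_2)$ lie in $X^\circ$ and form a set of dimension at most 1. For the centre, meeting one plane is one condition and meeting two distinct planes is two. So these pairs are excluded by property (b).

Let $x_1\in\Omega$ and $o=\nu(x_1)$. The centre must meet the line $\langle o,\nu(x_2)\rangle$, which imposes two conditions. This rules out the points $x_2$ lying in $\Omega$ or satisfying $o\in T_{x_2}$, which form a set of dimension at most 1 by Lemma \ref{lem:dual}. For the other points, meeting $T_{x_2}$ is a third condition.

Since $\gamma$ is generically injective, the hyperplanes with infinite $\gamma$-fibre form a set of dimension at most $r-3$, which misses $\Pp(W)$. The remaining triples $(H,x_1,x_2)$, with $H$ tangent at both points, form a set of dimension at most $r-2$. Containing $H$ imposes $r-2$ conditions on $W$. As $\nu(x_1)\neq\nu(x_2)$, the equality $f(x_1)=f(x_2)$ imposes one more.
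\end{proof}

\begin{lemma}\label{lem:weight}
In every fibre of $f$ one has $\sum(n(x)-1)\leq2$.
\end{lemma}

\begin{proof}
Otherwise some pencil $P\subset W$ has curvilinear base points $\xi_i$ of lengths $(2,2,2)$, $(3,2)$ or $(3,3)$, with the properties given by Lemmas \ref{lem:local} and \ref{lem:pairs}. We show that the data $(P,(\xi_i))$ with these properties have tangent spaces of dimension at most $2(r-1)-3$. A pencil lies in an $(r-2)$-dimensional family of nets, so the nets involved then form a set of dimension at most $3r-7$, and the lemma follows.

Consider one base point $\xi$, of length $n$ and support $x$. Write $P=\langle u,g\rangle$ as above, with $g(0,v)=cv^n+\cdots$ and $c\neq0$. Let $\varphi\in\mathrm{Hom}(P,V/P)$ be a first order deformation of $P$, and put $a=\varphi(u)$, $b=\varphi(g)$. A first order deformation of $\xi$, among curvilinear schemes with one-point support, has ideal
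$$\bigl(u-\epsilon\sigma(v),\ (v-\epsilon v_0)^n\bigr),\qquad \sigma\in k[v]/(v^n),\ v_0\in k.$$
The deformed pencil vanishes on it if and only if, modulo $(u,v^n)$,
$$\sigma=-a,\qquad b-g_ua+ncv_0v^{n-1}=0.$$
As $p\nmid n$, the map $\varphi$ determines $\sigma$ and $v_0$. It is subject to $b(x)=0$ and, if $n=3$, to $b_v(x)=\beta a(x)$.

Let $\varepsilon_x,\varepsilon'_x\in(V/P)^*$ be the value and the $v$-derivative at $x$. As elements of $P\otimes(V/P)^*$, the conditions are
$$H_x\otimes\varepsilon_x\qquad\text{and, if $n=3$,}\qquad H_x\otimes\varepsilon'_x-\beta\,u\otimes\varepsilon_x.$$
By Lemma \ref{lem:pairs}, the tensors $H_x\otimes\varepsilon_x$ of two different base points have non-proportional factors on both sides. So a combination of the two with non-zero coefficients has rank two, and three such tensors are independent. If $n=3$, then $\beta\neq0$ and $\varepsilon_x,\varepsilon'_x$ are independent. Thus the only tensors of rank one in the span of the two conditions at $x$ are the multiples of $H_x\otimes\varepsilon_x$, and the tensor of another base point is not in this span. In all cases we have three independent conditions.
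\end{proof}

\begin{proposition}\label{prop:suff}
Under {\rm (C1)} and {\rm (C2)}, a general projection is generic.
\end{proposition}

\begin{proof}
We use Bertini's theorem in the following form \cite[Th\'eor\`eme 6.10]{Jo}: under a morphism from an irreducible variety to a projective space, the preimage of a general linear subspace of codimension less than the dimension of the image is irreducible. So $\gamma^{-1}(\Pp(W))$ is irreducible, and so is $R$.

By the three lemmas, the image of $R$ at any point of $B$ consists of one smooth branch, or two smooth branches with distinct tangents, or one ordinary cusp. The fibres are as required, and $R\to B$ is birational.
\end{proof}

\section{Surfaces in $\Pp^3$}\label{S:P3}

From here to the end of \S\ref{S:klein} we assume $p\geq5$. In this section $S\subset\Pp^3$ is a smooth surface with equation $F=0$ of degree $d\geq2$. We write $F(x+\xi)=\sum_jF^{(j)}(x;\xi)$, with $F^{(j)}$ of degree $j$ in $\xi$. A point $x\in S$ is planar if and only if $F^{(1)}(x;\xi)$ divides $F^{(2)}(x;\xi)$.

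\begin{lemma}\label{lem:planarP3}
If $S$ contains a curve $D$ of planar points, then $p\mid d-1$.
\end{lemma}

\begin{proof}
As $F^{(1)}(x;\xi)$ is a non-zero linear form for every $x\in D$, the quotient $F^{(2)}/F^{(1)}$ is a regular section of $V\otimes\Oc_D(-1)$. So it is zero, and all second derivatives of $F$ vanish on $D$. By Euler's formula $(d-1)\nabla F=0$ on $D$.
\end{proof}

\begin{proposition}\label{prop:P3}
If $p\nmid d(d-1)(d-2)$ or $d=p$, then $S$ satisfies {\rm (C1)} and {\rm (C2)}.
\end{proposition}

\begin{proof}
There are finitely many planar points, whence (C1). Suppose (C2) fails, and let $\Gamma\subset\Pp(T_S)$ be the closure of the surface in Lemma \ref{lem:monge}. Its class is $j\zeta+A$, where $j\in\{1,2\}$, $A$ comes from $S$, and $\Oc(-\zeta)$ is the tautological subbundle of $T_S$.

The tangent lines through a general point $o$ form a lift to $\Pp(T_S)$ of the polar curve of $o$, which has class $(d-1)L$. On this lift $\Oc(-\zeta)=L$. The tangent lines in a general plane form a lift of the plane section, on which $\zeta$ is the canonical class. The intersection numbers of these two curves with $\Gamma$ are
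$$N=(d-1)(A\cdot L-jd),\qquad N'=A\cdot L+jd(d-3).$$
Both curves are preimages of Schubert varieties. So $N$ and $N'$ are multiples of the degree of $\Gamma$ over its image in the Grassmannian, hence of $p$. Therefore $p$ divides $(d-1)N'-N=jd(d-1)(d-2)$.

There remains $d=p$. The number of points of $\Gamma$ whose line contains $o$ is $N$ divided by a power of $p$, so it is a positive multiple of $p-1$. Each of these lines meets $S$ at a single point, with multiplicity $p$. Hence there are at least four distinct lines through $o$ on which $F$ is the $p$-th power of a linear form. They lie in the plane $F^{(1)}(o;\xi)=0$ and in the quadric $F^{(2)}(o;\xi)=0$, so the quadric contains the plane. By specializing $o$ we find that all points of $S$ are planar, against Lemma \ref{lem:planarP3}.
\end{proof}

\section{Curves of planar points}\label{S:planar}

In this section $S\subset\Pp^r$ is smooth and non-degenerate, with $r\geq4$ and $d\leq p$. We show that only a curve of planar points can spoil the projection, and that such a curve forces a very special structure on $S$.

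\subsection{Reduction to planar points}

\begin{lemma}\label{lem:secant}
A line $\ell\not\subset S$ meets $S$ in a scheme of length less than $d$.
\end{lemma}

\begin{proof}
Assume $Z=\ell\cap S$ is not empty. It is a local complete intersection on $S$. On the blow-up of $S$ along $Z$, the projection from $\ell$ is a morphism, given by a line bundle of self-intersection $d-\mathrm{length}(Z)$. It maps an exceptional curve onto a line. The image is irreducible and spans $\Pp^{r-2}$, so it is a surface, and the self-intersection is positive.
\end{proof}

\begin{proposition}\label{prop:finite}
If $S$ has finitely many planar points, it satisfies {\rm (C1)} and {\rm (C2)}.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:monge} and \ref{lem:secant} give (C2). Let $\rho(x)$ be the dimension of the span of the components of $\II_x$. The hyperplanes with a triple point at $x$ form a $\Pp^{r-3-\rho(x)}$. So (C1) can only fail if $\rho=1$ at the general point.

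In that case, by Lemma \ref{lem:dual}, we may assume that the Hessian of $z_1$ is non-degenerate and that the Hessian of $z_2$ is $\lambda$ times it, with $\lambda\in k(S)$. The symmetry of third derivatives gives $d\lambda=0$. Hence
$$z_2=\lambda z_1+\lambda_0+\lambda_1u+\lambda_2v,$$
where all coefficients have zero differential, and so are $p$-th powers in $k(S)$. Freezing them at a general point $x$, we obtain a hyperplane section of multiplicity at least $p\geq d$ at $x$. It must be a sum $\sum m_i\ell_i$ of lines through $x$. These have $\ell_i^2=0$ by Lemma \ref{lem:scroll}, so $\sum_{i\neq j}m_i=L\cdot\ell_j=1$ for each $j$. Then $d=2$, which is impossible for $r\geq4$.
\end{proof}

The rest of the section is the proof of the following.

\begin{proposition}\label{prop:fibration}
Suppose $S$ contains an irreducible curve $D$ of planar points. Then there are an elliptic curve $Y$, a semistable bundle $E$ of rank $3$ and slope $a$ on $Y$, and an integer $e$ with $3<e<p$, with the following properties.
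\begin{itemize}
\item[(i)] $S$ is the zero locus in $\Pp(E)$ of a section $G$ of $\Oc(e)\otimes A$, where $A\in\mathrm{Pic}(Y)$ has degree $-ae$, and $L=\Oc(1)|_S$.
\item[(ii)] The general fibre of $S\to Y$ is integral and has a point of multiplicity at least $3$.
\end{itemize}
\end{proposition}

\subsection{Local equations}
By Zak's theorem the Gauss map of a smooth, non-linear projective variety is finite, in any characteristic \cite[\S7]{FL}. Let $Y$ be the normalization of the Gauss image of $D$, let $\widetilde D$ be the normalization of $D$, and let $\phi:\widetilde D\to Y$ be the induced map. Put $n=\deg\phi$ and $\delta=\deg D$. Since $\II$ vanishes on $D$, the map $\phi$ has inseparable degree $q\geq p$.

The planes $\Pi_s$, $s\in Y$, are the fibres of a bundle $\Pp(E)\subset Y\times\Pp^r$, where $E$ is a quotient of $V\otimes\Oc_Y$. The bundle $\phi^*E$ is the pull-back of the bundle of 1-jets of $L$ on $S$. We denote by $D_1$ the image of $\widetilde D$ in $\Pp(E)$.

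Take adapted coordinates at a general point $x\in D$, in which $D$ is $v=\eta(u)$ with $\ord\eta\geq2$. Put $y=v-\eta(u)$. Then $s=u^q$ is a formal parameter on $Y$, and $\Pi_s$ is given by
$$z=\Lambda(s)=\Lambda_0(s)+\Lambda_1(s)u+\Lambda_2(s)v,\qquad \Lambda(0)=0,\quad\Lambda'(0)\neq0.$$
Expanding in $v$ around the points of $D$, we find on $S$
\begin{equation}\label{eq:local}
z=\Lambda(u^q)+y^mw(u,y),\qquad m\geq3.
\end{equation}
As $x$ is general, either $w(0)\neq0$, or $w=0$ and we set $m=\infty$.

The curve $D$ is not a line. Otherwise $\eta=\Lambda_0=\Lambda_1=0$, and the hyperplanes through $D$ cut out a base point free subsystem of $|L-D|$. By \eqref{eq:local} we get $(L-D)\cdot D\geq q$. Then
$$d=L\cdot D+(L-D)\cdot D+(L-D)^2>p.$$

By Lemma \ref{lem:scroll}, the tangent line to $D$ at $x$ is therefore not contained in $S$. Its contact order is at least $\min(q,m\ord\eta)$. So Lemma \ref{lem:secant} gives $m\ord\eta<p$. In particular
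\begin{equation}\label{eq:m}
2m<p,\qquad \eta''\neq0.
\end{equation}
Differentiating twice with respect to $u$, we deduce:
\begin{equation}\label{eq:indep}
\text{$1,u,v$ are linearly independent on $D$ over $k[[u^p]]$.}
\end{equation}
Hence $\Lambda'(u^q)$ does not vanish identically on $D$. This says that $\Pp(E)\to\Pp^r$ is an immersion at the general point of $D_1$, so $\Lambda_0'(0)\neq0$.

Thus a general hyperplane through $T_x$ cuts out on $S$ the germ
\begin{equation}\label{eq:cusp}
u^q\cdot(\text{unit})+y^m\cdot(\text{unit})=0.
\end{equation}
Since $m$ and $q$ are coprime, this germ is irreducible, with multiplicity $m$ and delta invariant $(m-1)(q-1)/2$. Two distinct such germs have intersection multiplicity at least $mq>d$, which B\'ezout's theorem forbids. So all these hyperplanes cut out the same germ, and it lies in the plane $T_x$.

\subsection{A pencil of plane curves}
It follows that $\Pp(E)\cap(Y\times S)$ has a component $S'$ which is a surface containing $D_1$. The map $S'\to S$ is unramified at the general point of $D_1$, hence \'etale there. The fibres $C_s\subset\Pi_s$ of $S'\to Y$ are divisors on $S$; we write $C$ for their numerical class and $e$ for their degree.

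The general $C_s$ has the singularity \eqref{eq:cusp} at the $n/q$ points of $\phi^{-1}(s)$. As $S'$ is irreducible, $C_s$ is reduced and its components are numerically equivalent on $S$. Two distinct components, of degree $e'$, would have intersection number $e'^2$ because they are coplanar. This contradicts the Hodge index theorem. So $C_s$ is integral. We have $3\leq m<e$, and $e<p$ by Lemma \ref{lem:secant}. The genus formula gives $(n/q)(q-1)\leq(e-1)(e-2)/2$, whence
\begin{equation}\label{eq:genus}
n/q<e/2.
\end{equation}

We claim that $S'\to S$ is birational. If $C^2\leq1$, no other $C_{s'}$ passes through the singular point $x$ of $C_s$. So the fibre over $x$ is one \'etale point, and the claim follows. If $C^2\geq2$, two general planes $\Pi_s$ meet along a line, since $C_s\cap C_{s'}\subset\Pi_s\cap\Pi_{s'}$ as schemes. The planes do not lie in a $\Pp^3$, so they all contain one line $\ell_0$. Then a general point of $S$ lies on only one of them, and the claim follows again.

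If $C^2=0$, the map $S'\to S$ is also finite, hence an isomorphism. If $C^2>0$, the rational map $S\dashrightarrow Y$ is not a morphism. Then $Y=\Pp^1$, and $S'\subset\Pp^1\times S$ is the graph of a linear pencil.

Let $G\in H^0(\Oc(e)\otimes A)$ be the equation of $S'$ in $\Pp(E)$, and put $b=\deg A$. Suppose $C^2\geq2$. We compute the degree of $\omega_{S'}$ on $\widetilde D$ by adjunction, both in $\Pp(E)$ and in $\Pp^1\times S$. Since $\deg\phi^*E=(K_S+3L)\cdot D$, we obtain
$$e\delta+nb=C\cdot D+n.$$
By \eqref{eq:cusp} we have $n\leq C\cdot D\leq\delta$. Moreover $b\geq0$, because $b$ is the intersection number of $S'$ with $Y\times\{o\}$ for general $o\in\ell_0$. Thus $e\leq2$, a contradiction.

So $C^2\leq1$, and $S'$ is $S$ or its blow-up at one point. In particular $S'$ is smooth. The fibres of $S'$ are singular along $D_1$, so $S'$ is tangent there to the fibres of $\Pp(E)$. Its normal bundle therefore pulls back to $\phi^*T_Y$ on $\widetilde D$. If $g$ is the genus of $Y$, we get
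\begin{equation}\label{eq:key}
e\delta+nb=n(2-2g).
\end{equation}

\subsection{The base of the pencil}
\emph{Suppose $g\geq2$.} Then $S'=S$ has negative intersection with $D_1$. If $n>q$, after a finite base change $D_1$ gives two distinct sections of $\Pp(E)$. They span a geometrically ruled surface, which is not contained in the pull-back of $S'$. This ruled surface carries an effective divisor which is negative on both sections. So both have negative self-intersection, which is impossible. Hence $\phi$ is purely inseparable, and $\widetilde D$ has genus $g$.

Let $\N$ be the kernel of $\Omega^1_S|_{\widetilde D}\to\omega_{\widetilde D}$. The fibres of $S\to Y$ have multiplicity at least $m$ at all points of $D$. Their initial forms define a map $\phi^*\omega_Y\to\Sym^m\Omega_S^1|_{\widetilde D}$. By \eqref{eq:cusp} it is non-zero and takes values in $\N^m$.

On the other hand, a linear form vanishing on $T_x$ vanishes on $\widetilde D$ to order at least $q>2$ at $x$. So the map from $V$ to the 2-jets of $L$ on $\widetilde D$ factors through $\phi^*E$. It sends $\N\otimes L\subset\phi^*E$ to $\omega_{\widetilde D}^2\otimes L$, and not to zero, since $\eta''\neq0$. Therefore
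$$q(2g-2)\leq m\deg\N\leq2m(2g-2),$$
against \eqref{eq:m}.

\emph{Suppose $g=0$.} Write $E=\bigoplus\Oc(a_j)$ with $a_0\geq a_1\geq a_2$, and let $Z_0,Z_1,Z_2$ be the corresponding fibre coordinates. As $Z_0$ does not divide $G$, we have $b+ea_1\geq0$. By \eqref{eq:indep}, $Z_0$ is non-zero on $\widetilde D$, so $\delta\geq na_0\geq na_1$. If $\delta=na_1$, then $Z_0$ and $Z_1$ are proportional on $\widetilde D$, against \eqref{eq:indep}. Now \eqref{eq:key} reads
$$e(\delta-na_1)+n(b+ea_1)=2n.$$
Since $q\mid n$ and $p\nmid e$, the positive integer $\delta-na_1$ is a multiple of $q$. Thus $eq\leq2n$, against \eqref{eq:genus}.

\emph{Hence $g=1$} and $S'=S$. Put $a=\delta/n=-b/e$. By Atiyah's classification \cite{At}, $E$ is a direct sum of semistable bundles. After pull-back by multiplication by 6, each of these is a sum of unipotent bundles twisted by line bundles of one degree. Multiplication by $p$ kills $H^1(\Oc_Y)$, so some power of it trivializes the unipotent bundles. Thus there is an isogeny $\psi:Y'\to Y$ under which each semistable summand becomes a sum of line bundles of equal degree.

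In particular the summands remain semistable on $\widetilde D$. Each of them maps non-trivially to $L$ there, by \eqref{eq:indep}. So the slopes $a_0,a_1,a_2$ of $E$, counted with multiplicity, are at most $a$. On $Y'$ write
\begin{equation}\label{eq:G}
G=\sum c_IZ^I,\qquad I=(i_0,i_1,i_2),\quad |I|=e.
\end{equation}
The coefficient $c_I$ is a section of a line bundle of degree $\deg\psi\cdot\sum i_j(a_j-a)\leq0$. All three variables occur in $G$, because the general fibre is integral. Hence all $a_j$ equal $a$. This proves Proposition \ref{prop:fibration}.\qed

\section{Klein fibrations}\label{S:klein}

In this section we find the equations of the surfaces in Proposition \ref{prop:fibration}, and we decide when they exist.

\subsection{The equations}
Let $3\leq e<p$ and $e^2-3e+3=\mu p$, with $\mu$ an integer. Then $\mu$ is odd, $\mu<p$, and $\omega=1-e$ is a primitive cube root of unity modulo $p$. Put $\mathbf w=(1,\omega,\omega^2)\in\Z^3$ and
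$$\M=\{I\in\Z_{\geq0}^3:\ |I|=e,\ \ \mathbf w\cdot I\equiv0\bmod p\}.$$
This set contains the exponents $I_0,I_1,I_2$ of the three monomials of the Klein--Hurwitz form $Z_0^{e-1}Z_1+Z_1^{e-1}Z_2+Z_2^{e-1}Z_0$.

\begin{definition}\label{def:klein}
A \emph{Klein fibration of type $(a,e)$} is a smooth surface $S$ in $\Pp(M_0\oplus M_1\oplus M_2)$, where the $M_j$ are line bundles of degree $a$ on an elliptic curve $Y$, such that:
\begin{itemize}
\item[(i)] $S$ is defined by a section $G=\sum_{I\in\M}c_IZ^I$ of $\Oc(e)\otimes A$, where $\deg A=-ae$;
\item[(ii)] the general fibre of $S\to Y$ has a point of multiplicity at least 3;
\item[(iii)] $S$ is embedded in a projective space by a subsystem of $|\Oc(1)|$.
\end{itemize}
\end{definition}

Its degree is $3ae-ae=2ae$.

\begin{proposition}\label{prop:structure}
The surface in Proposition \ref{prop:fibration} is a Klein fibration of type $(a,e)$.
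\end{proposition}

\begin{proof}
In \eqref{eq:G} each non-zero $c_I$ vanishes nowhere. For every relation $\sum n_II=0$ among the corresponding exponents, $\prod c_I^{n_I}$ is a regular function on $Y'$, hence a constant. So the equations of all fibres lie in one orbit of the diagonal torus, and a fortiori in one orbit of $\mathrm{GL}_3$.

Trivialize $E$ and $A$ near a general point of $Y$, with local parameter $s$. If the nine forms $Z_i\partial G/\partial Z_j$ were independent, they would span the tangent space to this orbit. Then $\partial G/\partial s$ would be a combination of them, and $S$ would be singular at the singular points of the fibres. So $G$ is killed by a non-zero linear vector field $\xi$ with coefficients in $k(Y)$.

Let $K$ be the separable closure of $k(Y)$. Since $S$ is smooth, the curve $G=0$ over $K$ is regular, hence smooth at its $K$-rational points. As $p>3$, the Jordan decomposition of any non-zero $\xi\in\mathfrak{gl}_3(K)$ killing $G$ is defined over $K$, and both parts kill $G$.

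The nilpotent part is zero. If it has the form $Z_0\partial_1$, then $G$ does not involve $Z_1$, which is absurd. Suppose it has the form $Z_0\partial_1+Z_1\partial_2$, and let $c_{ij}$ be the coefficient of $Z_0^iZ_1^jZ_2^{e-i-j}$ in $G$. Then
$$ec_{00}=c_{01}=(e-2)c_{02}=(e-1)c_{10}+2c_{02}=0.$$
So the curve is singular at the $K$-point $(0:0:1)$, a contradiction.

Thus $\xi$ is diagonal in suitable coordinates, with eigenvalues $w_0,w_1,w_2$. No coordinate point is singular on the curve. So for each $j$ the form $G$ contains a monomial $Z_j^{e-1}Z_{\sigma(j)}$, and $w_{\sigma(j)}=(1-e)w_j$. Since $p\nmid e(e-2)$, the $w_j$ vanish on the cycles of $\sigma$ of length 1 or 2. Since $p\nmid e-1$, they would then all vanish. So $\sigma$ is a 3-cycle and $(1-e)^3=1$ in $k$. This means $p\mid e^2-3e+3$, and after reordering $(w_0,w_1,w_2)$ is proportional to $\mathbf w$.

In particular every non-zero $\xi$ killing $G$ is invertible, so these fields form a space of dimension one. Hence the kernel $\mathcal K$ of the map $\mathcal{E}nd(E)\to\Sym^eE\otimes A$, $\xi\mapsto\xi G$, is a line bundle. It has degree zero, because source and target are semistable of degree zero, as one sees on $Y'$. The determinant gives $\mathcal K^3\cong\Oc_Y$.

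Suppose $\mathcal K$ is not trivial. On the \'etale triple cover which trivializes it, $E$ splits into the three eigenbundles of $\xi$. They are permuted cyclically by a translation of order 3, so they differ by 3-torsion line bundles. After a further pull-back by multiplication by 3 they become isomorphic, and $G$ has constant coefficients. Then an \'etale cover of $S$ is the product of an elliptic curve and a singular curve, which is absurd.

So $\xi$ is a global endomorphism of $E$. Its eigenbundles $M_j$ have degree $a$ by semistability, and $\xi G=0$ says that all exponents of $G$ lie in $\M$.
\end{proof}

\subsection{The exponents}
Let $\Delta$ be the triangle with vertices $I_0,I_1,I_2$. In the lattice plane $|I|=e$ it has primitive edges and normalized area $e^2-3e+3$. By Pick's formula it has $(e-1)(e-2)/2$ interior lattice points, so these are all the points with positive coordinates. As $e<p$, the only points of $\M$ with a zero coordinate are $I_0,I_1,I_2$. The congruence defining $\M$ cuts out an affine sublattice of index $p$, and $\M$ is its intersection with $\Delta$. Pick's formula now gives
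\begin{equation}\label{eq:pick}
\#\M=3+(\mu-1)/2.
\end{equation}
If $c_{I_0},c_{I_1},c_{I_2}$ are non-zero, the curve $G=0$ meets $Z_0Z_1Z_2=0$ only at the coordinate points, and it is smooth there.

Put $\lambda(I)=i_0+\omega^2i_1+\omega i_2\in\mathbb F_p$. On $\M$ the coordinates of $I$ are affine functions of $\lambda(I)$ modulo $p$, so $\lambda$ is injective on $\M$. Let $y_I$ be the values of the terms of $G$ at a point with $Z_0Z_1Z_2\neq0$. Using the operators $Z_j\partial_j$, we see that the fibre has multiplicity at least 3 there if and only if
\begin{equation}\label{eq:triple}
\sum_{I\in\M}y_I\lambda(I)^j=0,\qquad j=0,1,2.
\end{equation}

\subsection{Existence}

\begin{proposition}\label{prop:exist}
A Klein fibration of type $(a,e)$ exists if and only if $a\geq3$ and $\mu>3$.
\end{proposition}

\begin{proof}
Let $S$ be such a fibration. It contains the three coordinate sections, on which $\Oc(1)$ has degree $a$ and is very ample. So $a\geq3$. The coefficients $c_{I_j}$ are non-zero, since $S$ is smooth along these sections, and therefore they vanish nowhere.

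If $\mu=1$, then $\M$ has three elements and \eqref{eq:triple} has no non-zero solution. If $\mu=3$, the fourth element of $\M$ is $I_3=(I_0+I_1+I_2)/3$, by cyclic symmetry. We have $\lambda(I_3)=0$, and $\lambda(I_j)=\omega^{2j}\lambda(I_0)\neq0$ for $j=0,1,2$. So \eqref{eq:triple} forces $(y_{I_0},\ldots,y_{I_3})$ to be proportional to $(1,1,1,-3)$. At the triple point, $\partial G/\partial s$ is then a multiple of the logarithmic derivative of $c_{I_0}c_{I_1}c_{I_2}/c_{I_3}^3$. This is a regular function on $Y$, hence a constant. So $S$ is singular, a contradiction.

Conversely, let $a\geq3$ and $\mu>3$. Take an ordinary elliptic curve $Y$, a line bundle $M$ of degree $a$, a line bundle $\tau$ of order $p$, and a trivializing section $\epsilon$ of $\tau^p$. Computed in local frames of $\tau$, the form $d\epsilon/\epsilon$ is globally defined. It is non-zero, since otherwise $\epsilon^{1/p}$ would trivialize $\tau$. So it vanishes nowhere. Put
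$$M_j=M\otimes\tau^{\omega^j},\qquad A=M^{-e},\qquad G=\sum_{I\in\M}\kappa_I\,\epsilon^{\mathbf w\cdot I/p}Z^I,\quad\kappa_I\in k^*.$$
The bundle $\Oc(1)$ is very ample because $a\geq3$. After rescaling the $Z_j$, each fibre has equation $\sum\kappa_IZ^I=0$. It has multiplicity at least 3 at $(1:1:1)$ if $(\kappa_I)$ is a solution of \eqref{eq:triple}. We must choose such a solution for which the surface $G=0$ is smooth. It is then irreducible, as its fibres are connected.

Let $\mathbb L=\{I\in\Z^3:p\mid\mathbf w\cdot I\}$. The dual lattice is generated by the coordinates and by $\mathbf w\cdot I/p$. Hence the surface is singular if and only if, for some $\mathbf z\in(k^*)^3$,
\begin{equation}\label{eq:sing}
\sum_{I\in\M}\kappa_I\mathbf z^I\cdot I=0\quad\text{in }\mathbb L\otimes k.
\end{equation}
Three non-collinear points of $\M$ have determinant $\pm eN$ in $\mathbb L$, with $0<N\leq\mu<p$. So the minimal dependent subsets of $\M$, or \emph{circuits}, are the same over $k$ as over $\mathbb Q$.

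By \eqref{eq:pick}, $\M$ has at least five points. Two of them, $J_-$ and $J_+$, differ by twice a vector of $\mathbb L$, so their midpoint $J_0$ is in $\M$. Choose $J_1\in\M$ off their line, and put $\mathcal J=\{J_-,J_0,J_+,J_1\}$. After an affine change, $\lambda$ takes the values $-1,0,1,t$ on $\mathcal J$. The system \eqref{eq:triple} has a solution $\bar\kappa$ with support $\mathcal J$ and
$$\bar\kappa_{J_-}=\frac{-1}{2(1+t)},\qquad\bar\kappa_{J_0}=\frac1t,\qquad\bar\kappa_{J_+}=\frac1{2(1-t)}.$$
Note that
\begin{equation}\label{eq:disc}
4\bar\kappa_{J_-}\bar\kappa_{J_+}=\frac1{t^2-1}\neq\frac1{t^2}=\bar\kappa_{J_0}^2.
\end{equation}

We perturb this solution as in tropical geometry. Let $k'\supset k$ be an algebraically closed valued field with value group $\mathbb R$ and residue field $k$. For $I\notin\mathcal J$ choose $\kappa_I\in k'$ with positive valuations which are linearly independent over $\mathbb Q$. Put $\kappa_{J_1}=\bar\kappa_{J_1}$ and solve \eqref{eq:triple} for the other three coefficients. Then $\kappa$ reduces to $\bar\kappa$.

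Suppose \eqref{eq:sing} has a solution $\mathbf z\in(k'^*)^3$. Scale it so that the least valuation of the $y_I=\kappa_I\mathbf z^I$ is zero. The reductions $\bar y_I$ give a non-trivial relation over $k$, whose support is a union of circuits. On this support $\val\kappa_I=-I\cdot\val\mathbf z$. So a circuit in it, with integral relation $\sum n_II=0$, satisfies $\sum n_I\val\kappa_I=0$. By the choice of the valuations it lies in $\mathcal J$, and it must be $\{J_-,J_0,J_+\}$. Hence $(\bar y_{J_-},\bar y_{J_0},\bar y_{J_+})$ is proportional to $(1,-2,1)$. But $y_{J_0}^2/(y_{J_-}y_{J_+})=\kappa_{J_0}^2/(\kappa_{J_-}\kappa_{J_+})$, so this contradicts \eqref{eq:disc}.

The solutions $\kappa$ of \eqref{eq:triple} with non-zero entries, for which \eqref{eq:sing} has no solution, form a constructible set defined over $k$. It has a point over $k'$, hence one over $k$.
\end{proof}

\section{Proofs of the theorems}\label{S:main}

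\begin{proof}[Proof of Theorem \ref{thm:crit}]
Sufficiency is Proposition \ref{prop:suff}. If (C1) fails, a general net contains a hyperplane with a point of multiplicity at least 3. The Jacobian determinant of $f$ vanishes to order at least 2 there, so $R$ is singular. If (C2) fails, a general centre meets a line with contact order at least 4. Then some fibre has a point of length at least 4.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P3}]
A quadric clearly satisfies (C1) and (C2). So the first assertion follows from Proposition \ref{prop:P3} and Theorem \ref{thm:crit}.

If $d\equiv1,2\pmod p$, the Fermat surface is smooth, and $F^{(3)}=0$ because $p\mid\binom d3$. So through each of its points there is a line with contact order at least 4. Lines on the surface have self-intersection $2-d<0$ and cannot cover it. Hence (C2) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
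Let $S$ be smooth of degree $d\leq p$, with non-generic general projection. It spans a $\Pp^r$ with $r\geq4$, by Theorem \ref{thm:P3}. By Theorem \ref{thm:crit} and Proposition \ref{prop:finite}, it has a curve of planar points. By Propositions \ref{prop:fibration} and \ref{prop:structure}, it is a Klein fibration.

Conversely, the fibres of a Klein fibration are embedded as plane curves. At a point of multiplicity at least 3 of a fibre, the tangent plane to $S$ is the plane of the fibre. So every tangent hyperplane has multiplicity at least 3 there. These points fill a curve, along which the tangent plane varies by Zak's theorem. Thus (C1) fails.

The equivalence of (i) and (ii) now follows from Proposition \ref{prop:exist}. The case $d=p+1$ is contained in Theorem \ref{thm:P3}.
\end{proof}

\begin{remark}
Let $p=0$. At a pair $(x,H)$ with zero Hessian, $d\gamma$ has rank $r-3$, so generic smoothness gives (C1). The tangent plane is constant along an irreducible curve of planar points, and the proof of Lemma \ref{lem:monge} shows that a field of lines with contact order at least 4 consists of lines on $\Sigma$. This gives (C2), and we recover the theorems of \cite{CF}.
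\end{remark}

\section{Applications}\label{S:appl}

We finish with some explicit ranges in which the projection is generic, and with the two characteristics left out so far.

\subsection{Numerical conditions}

\begin{corollary}
Let $p\geq5$ and $2\leq d\leq p$. A general projection of a smooth surface of degree $d$ is generic if $p\equiv2\pmod3$, or $p<283$, or $d^2\leq252p$. There is a counterexample with $p=283$ and $d=276$.
\end{corollary}

\begin{proof}
Suppose $d=2ae\leq p$ violates condition (ii) of Theorem \ref{thm:main}. Then $\mathbb F_p$ contains a primitive cube root of unity, so $p\equiv1\pmod3$. The number $e^2-3e+3$ is prime to 10, so $\mu\geq7$ and $d^2\geq36e^2>252p$. From $e^2-3e+3\geq7p\geq42e$ we get $e\geq45$. If $p\leq283$, then $e\leq47$. For $e=45,46,47$ the values of $e^2-3e+3$ are $3\cdot631$, $7\cdot283$ and $19\cdot109$. Only $e=46$, $p=283$ satisfies $6e\leq p\leq283$, and $a=3$ gives $d=276$.
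\end{proof}

\begin{remark}
Duke, Friedlander and Iwaniec \cite{DFI} proved that the fractions $e/p$, where $p$ runs over the primes and $e$ over the roots modulo $p$ of a quadratic polynomial with negative discriminant, are equidistributed in $[0,1]$. The roots of $e^2-3e+3$ come in pairs $e$, $3-e$, and $\mu\leq3$ forces $e=O(\sqrt p)$. Hence the primes admitting a counterexample of degree at most $p$ have density $1/6$. Moreover the ratio $d/p$ of a counterexample can be arbitrarily small, so no bound of the form $d\leq cp$ is sufficient for all $p$.
\end{remark}

The case treated in \cite{KK} needs no bound on the degree.

\begin{corollary}
Let $p\geq5$. If $S$ is the $n$-uple Veronese embedding of a smooth surface, with $n\geq2$, then its general projection is generic.
\end{corollary}

\begin{proof}
The components of $\II_x$ span all binary quadratic forms at every point. So no line has contact order at least 3, and the hyperplanes in (C1) form a set of dimension at most $r-4$.
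\end{proof}

\subsection{Characteristics 2 and 3}\label{SS:small}

\begin{proposition}\label{prop:small}
Let $S$ be a smooth surface of degree $d\geq2$. If $p=2$, no projection of $S$ is generic. If $p=3$, a general projection is generic if and only if $d=2$.
\end{proposition}

\begin{proof}
Suppose $f$ is generic, and write $f=(u,g)$ at a point of $R$. If $p=2$, then $g_{vv}=0$. So $\partial_v$ is tangent to $R$, and $R\to B$ is inseparable, a contradiction.

Let $p=3$. At a point of length 3 we have $g_v(0,v)=O(v^3)$. On the smooth curve $R$ both $u$ and $g$ are then $O(v^3)$, so $B$ has multiplicity at least 3. Hence there are no such points, and $B$ is nodal. The cover is tame, and the tame fundamental group of the complement of a nodal plane curve is abelian \cite{Fu}. So the monodromy group is abelian and transitive, and it contains a transposition. This forces $d=2$. Conversely, a general projection of a smooth quadric is a double cover branched along a smooth conic.
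\end{proof}

\end{document}
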